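\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Gap probabilities: a short proof]
{Gap probabilities for the cardinal sine:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Buckley, Marzo and Olsen proved that the probability that a
Gaussian cardinal sine series has no zero in $(-r,r)$ lies between two
decaying exponentials in $r$. We give a short proof based on the sampling
formula and Jensen's inequality. It needs no small ball estimate and no
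correlation inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_n$, $n\in\Z$, be independent real Gaussian variables with mean $0$
and variance $1$. The real zeros of the random function
\[
  f(z)=\sum_{n\in\Z}a_n\sinc(z-n),\qquad \sinc z=\frac{\sin\pi z}{\pi z},
\]
form a stationary point process on the line. The series
\[
  K(z)=\E|f(z)|^2=\sum_{n\in\Z}|\sinc(z-n)|^2
\]
converges locally uniformly in $\C$, so $K$ is continuous and $1$-periodic,
and $f$ is almost surely entire \cite[Lemma 2.2.3]{HKPV}. Write $Z(f)$ for
the zero set of $f$. The purpose of this note is to give a simple proof of
the following theorem of Antezana, Buckley, Marzo and Olsen \cite{ABMO}.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that
\[
  e^{-cr}\le \P\big(Z(f)\cap(-r,r)=\emptyset\big)\le e^{-Cr}
  \qquad\text{for every } r\ge1.
\]
\end{theorem}

\begin{remark}
The same argument treats rectangles of fixed height, as well as the
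probability that $f$ stays above a given level. The details are in Remarks
\ref{rectangle} and \ref{level}.
\end{remark}

The difficulty is in the lower bound. In \cite{ABMO} it is obtained by
forcing $f$ to be uniformly close to $1$ on the interval. This takes a
contour integral, two summations by parts, a volume computation and an
estimate for the tail of the series. Feldheim and Feldheim \cite{FF} used
that result as an input to treat a large class of stationary processes.
Krishna and Krishnapur \cite{KK} found a different argument, based on
Slepian's inequality, which applies in discrete time.

A second proof of the lower bound is contained in the work of Feldheim,
Feldheim and Nitzan \cite{FFN}. They split off one Gaussian coordinate and
use a small ball estimate to keep the remainder in a fixed band along the
whole interval. The shortest form of this argument that we know combines a
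Cameron--Martin shift with Royen's Gaussian correlation inequality \cite{R},
which then supplies the small ball estimate; see \cite[Section 2.1]{FFM} and
\cite[Section 3]{H} for these tools. The existence of an exact exponential
rate, which we do not address, is proved in \cite{FFM}.

In the proof below the remainder is not required to be small. We split off
one non-negative bump for each integer, and ask only that its coefficient
beat the remainder near that integer. The logarithm of the conditional
probability of this event is a sum of local terms. By Jensen's inequality it
is enough to bound the mean of each term, so the dependence between the
terms never has to be examined.

The idea of splitting off an independent Gaussian component comes from
\cite{FF,FFN}. Those papers also condition on the remainder to get a product
of one-dimensional probabilities, but do so for their \emph{upper} bounds.
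The mean value estimate in Section \ref{remainder} is standard for Gaussian
analytic functions, and our upper bound is that of \cite{ABMO}. We have not
found the present argument for the lower bound in the literature.

\section{Proof of Theorem \ref{main}}

Fix $r\ge1$ and put $N=\lfloor r\rfloor$, so that $r\le 2N$ and
$2N+1\le 3r$.

\subsection{Upper bound}

If $f$ has no zero in $(-r,r)$, then by continuity the values $f(n)=a_n$,
$|n|\le N$, are all non-negative or all non-positive. The probability of
this is $2\cdot2^{-(2N+1)}\le 2^{-r}$, so we may take $C=\log 2$.

\subsection{Lower bound}

Our bump is the Fej\'er kernel
\[
  \varphi(z)=\tfrac12\sinc^2(z/2).
\]
It is non-negative on $\R$, and $\varphi\ge 2/\pi^2>1/5$ on $[-1,1]$. The
plan is to write
\begin{equation}\label{split}
  f(z)=\sum_{|k|\le N}u_k\,\varphi(z-k)+g(z),
\end{equation}
where the $u_k$ are i.i.d.\ standard Gaussian variables independent of $g$.
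We then bound the local maxima of $g$ in mean square, and estimate the
probability that each $u_k$ exceeds five times the corresponding maximum.

We begin with the construction of the $u_k$. It uses the classical sampling
formula \cite[Chapter 2]{Y}: if $F$ is entire of exponential type at most
$\pi$ and square integrable on $\R$, then
$F(z)=\sum_n F(n)\sinc(z-n)$ for all $z\in\C$.

\begin{lemma}\label{array}
On a suitable probability space, $f$ is jointly Gaussian with i.i.d.\
standard real Gaussian variables $u_k$, $k\in\Z$, such that
\[
  \E[f(z)u_k]=\varphi(z-k),\qquad z\in\C,\ k\in\Z.
\]
\end{lemma}

\begin{proof}
The numbers $\varphi(n)$ are non-negative, and
$\sum_n\varphi(n)=\frac12+\frac2{\pi^2}\sum_{n\text{ odd}}n^{-2}=1$. Take an
array of independent centered Gaussian variables $\xi_{n,k}$, $n,k\in\Z$,
with variances $\varphi(n-k)$, and form its row and column sums
\[
  a_n=\sum_{k\in\Z}\xi_{n,k},\qquad u_k=\sum_{n\in\Z}\xi_{n,k}.
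\]
The $a_n$ are i.i.d.\ standard Gaussian variables, so we may use them to
define $f$. The $u_k$ are also i.i.d.\ standard Gaussian. Row $n$ and column
$k$ share only the entry $\xi_{n,k}$, so $\E[a_nu_k]=\varphi(n-k)$. Since
the series for $f(z)$ converges in mean square, the sampling formula gives
\[
  \E[f(z)u_k]=\sum_{n\in\Z}\varphi(n-k)\sinc(z-n)=\varphi(z-k).\qedhere
\]
\end{proof}

\subsubsection{The remainder}\label{remainder}

Define the entire function $g$ by \eqref{split}. Lemma \ref{array} shows
that $\E[g(z)u_k]=0$ for all $z\in\C$ and $|k|\le N$. As these variables are
jointly Gaussian, $g$ is independent of $(u_k)_{|k|\le N}$. In particular
the two parts of \eqref{split} are orthogonal, whence
$\E|g(z)|^2\le K(z)$.

Let $M_k$ be the maximum of $|g|$ on $[k-1,k+1]$. The mean value inequality
for $|g|^2$, on unit discs centered at the points of this interval, gives
$M_k^2\le\frac1\pi\int_{|z-k|<2}|g|^2\,dm$, where $m$ is area measure. Since
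$K$ is $1$-periodic,
\begin{equation}\label{moment}
  \E M_k^2\le A:=\frac1\pi\int_{|z|<2}K\,dm .
\end{equation}
The constant $A$ is finite and depends on neither $k$ nor $N$.

\subsubsection{The bumps}

Consider the event
\[
  G=\{u_k>5M_k\ \text{ for all } |k|\le N\}.
\]
On $G$, every term of the sum in \eqref{split} is non-negative on $\R$.
Hence, for $|k|\le N$ and $x\in[k-1,k+1]$,
\[
  f(x)\ge u_k\,\varphi(x-k)-M_k\ge u_k/5-M_k>0 .
\]
These intervals cover $(-r,r)$, so $f$ has no zero there.

To estimate $\P(G)$, note that $(s+t)^2/2\le s^2+t^2$, and therefore
\[
  \P(u_k>t)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-(s+t)^2/2}\,ds
  \ge\frac{e^{-t^2}}{\sqrt8}\ge e^{-2-t^2}.
\]
Given $g$, the $M_k$ are constants, while the $u_k$, $|k|\le N$, are still
i.i.d.\ standard Gaussian. Conditioning on $g$, and then using Jensen's
inequality and \eqref{moment}, we obtain
\[
  \P(G)\ge\E\exp\Big(-\sum_{|k|\le N}\big(2+25M_k^2\big)\Big)
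  \ge e^{-(2N+1)(2+25A)}\ge e^{-cr},
\]
with $c=3(2+25A)$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}\label{rectangle}
As stated in \cite{ABMO}, the theorem remains true for the rectangle
$D_r=(-r,r)\times(-a,a)$, with $a>0$ fixed. The upper bound is immediate.
For the lower bound, put $b=2a+1$ and use the bump
\[
  \varphi(z)=\kappa\,\frac{\cosh\pi b-\cos\pi z}{z^2+b^2},
\]
with $\kappa>0$ chosen so that $\sum_n\varphi(n)=1$. It is entire of type
$\pi$, and is positive and square integrable on $\R$, so Lemma \ref{array}
holds for it. For $z=x+iy$ with $|y|\le a$ we have
\[
  |\cos\pi z|\le\tfrac12\cosh\pi b,\qquad |2xy|<x^2-y^2+b^2 .
\]
Thus the numerator and the denominator both have argument in
$(-\pi/4,\pi/4)$, and $\Re\varphi>0$ in this strip. Let $\delta>0$ be the
minimum of $\Re\varphi$ on $Q=[-1,1]\times[-a,a]$, and let $M_k$ be the
maximum of $|g|$ on $k+Q$. Then \eqref{moment} holds with the disc
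$|z|<a+2$. If $u_k>M_k/\delta$ for all $|k|\le N$, then $\Re f>0$ on $D_r$,
and the probability of this event is estimated as before.
\end{remark}

\begin{remark}\label{level}
The last step did not use that $g$ is Gaussian. Let $h$ be any continuous
real process, independent of $f$, such that
$\sup_k\E\max_{[k-1,k+1]}h^2<\infty$. Taking $h$ independent of the array
and replacing $g$ by $g+h$ in the definition of $M_k$, we find that
$f+h>0$ on $(-r,r)$ with probability at least $e^{-c'r}$, where $c'$ does
not depend on $r\ge1$. A constant $h$ gives the lower bound above any fixed
level.
\end{remark}

\end{document}
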